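# Negative Differential Mobility for a Class of One-Dimensional Langevin Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian particle with inertia, pulled by a constant force $F$ through a periodic potential on the line, has a mean velocity $v(F)$. Numerical work suggests that $v$ is always non-decreasing, and a proof was recently proposed by Seifert ([S]). We show that the statement is false. More generally, the curve $v$ can have any shape: up to constant factors, every positive continuous function on a compact interval of positive forces is a uniform limit of such curves.

## 1 Introduction

The Langevin equation in a tilted periodic potential,
$$m\,\ddot q=F-V'(q)-\gamma\,\dot q+\sqrt{2\gamma T}\,\dot B ,\tag{1}$$
is studied at length in Risken's monograph [R]. Here $V$ is smooth and $L$-periodic, $B$ is a Brownian motion, and $m,\gamma,T$ are the mass, the friction and the temperature. The equation also describes a noisy Josephson junction, for which the mean velocity $v(F)=\lim q_t/t$ gives the voltage as a function of the current.

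Without inertia, $v$ is explicit and increasing (Cecchi and Magnasco [CM]). The differential mobility $v'(F)$ can be negative in dimension two ([CM], [BK]), or when a time-periodic force is added ([MKTLH]). Equation (1) itself has been investigated numerically and asymptotically, for example in [R], [LPK], [CY].

In [S], Seifert observes that the numerical evidence points to $v'\ge0$ for (1), and that no proof was available. He establishes this inequality when $V''<\gamma^2/(4m)$, and gives an argument meant to cover all periodic potentials.

We settle the question in the negative. We show in fact that the shape of $v$ on a compact interval of positive forces can be prescribed.

**Theorem 1.** *Let $I\subset(0,\infty)$ be a compact interval, $g:I\to(0,\infty)$ a continuous function, and $\delta>0$. There exists $\Lambda=\Lambda(I,g,\delta)$ such that, whenever the positive numbers $m,\gamma,T,L,\lambda$ satisfy*
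$$\lambda\ \ge\ \Lambda\,\max\big\{T/L,\ \gamma\sqrt{T/m}\,\big\},$$
*there are an $L$-periodic trigonometric polynomial $V$ and a constant $c>0$ for which*
$$\Big|\frac{v(\lambda\phi)}{c\,g(\phi)}-1\Big|\le\delta\qquad\text{for all }\phi\in I .$$

**Corollary 1.** *Fix $m,\gamma,L>0$ and $A>1$.*

*(i) Given $0<F_1<F_2$, for every sufficiently small $T$ there is an $L$-periodic trigonometric polynomial $V$ with $v(F_1)>A\,v(F_2)>0$.*

*(ii) For every $T>0$, the same holds for some $V$ and some forces $0<F_1<F_2$.*

The effect is produced by a cell of three wells, the middle one being a very deep trap. The particle enters over a high barrier and nearly always flies across the cell. Occasionally it loses much energy in the first well, and is reflected by the last barrier. Under a weak force, the lower rim of the trap faces upstream. The reflected particle then flies back into the first well, where its energy is scrambled. Under a stronger force, the lower rim faces downstream. The reflected particle then stays near that rim, and is far more likely to be caught.

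Section 2 describes our class of potentials. In Section 3 we reduce the problem to a Gaussian random walk for the energy, and prove Theorem 1. This walk was introduced by Mel'nikov and Meshkov ([MM], [M]) in their formal treatment of the Kramers problem; the convergence that we need is proved here. Section 4 contains the consequences and a discussion of [S]. The two longer proofs are left to Sections 5 and 6.

## 2 A class of tilted periodic potentials

Except in Sections 3.5 and 4, we take $m=T=1$ and $F>0$, so that (1) reads
$$dq_t=p_t\,dt,\qquad dp_t=(F-V'(q_t)-\gamma p_t)\,dt+\sqrt{2\gamma}\,dB_t .$$
On $(\mathbb R/L\mathbb Z)\times\mathbb R$, this diffusion has a unique invariant probability measure. That measure has a smooth positive density and finite moments of all orders ([JPS], Section 2; [IOS], Section 2.1). The velocity $v(F)$ is the mean of $p$ under it, and we check in Section 5.1 that $v(F)>0$.

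We consider small $\gamma$, and potentials of the form
$$V=-\frac{a^2}{2\gamma^2}+V_1 ,$$
under the following hypotheses.

$(\mathcal H)$ The functions $a\ge0$ and $V_1$ are smooth, $L$-periodic and independent of $\gamma$. The zeros of $a$ form an increasing sequence $(q_j)_{j\in\mathbb Z}$ with $q_{j+n}=q_j+L$, and $a(q)=(q-q_j)^2$ near $q_j$. Moreover $FL<\int_0^La$.

We call $q_j$ *barrier $j$*, and $(q_{j-1},q_j)$ *well $j$*. Their *height* and *action* are respectively
$$h_j:=V_1(q_j)-Fq_j,\qquad s_j:=\int_{q_{j-1}}^{q_j}a(q)\,dq .$$
A particle of bounded energy crosses well $j$ at speed about $a/\gamma$. We therefore expect its energy to change by $-s_j+\sqrt{2s_j}\,N$ during the crossing. Throughout, $N,N',N''$ denote independent standard Gaussian variables.

## 3 Asymptotic behaviour of the mean velocity

### 3.1 Steady fluxes

Set
$$P_sf(E):=\mathbb E\,f(E-s+\sqrt{2s}\,N),\qquad \nu(dE):=e^{-E}dE .$$
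The Markov kernel $P_s$ is symmetric with respect to $\nu$.

A *steady flux* is a family of continuous functions $\alpha_j^\pm:\mathbb R\to[0,\infty)$ and numbers $z_j\ge0$, for $j\in\mathbb Z$, satisfying (a)–(d) below. In these conditions,
$$\beta_j^\pm:=\alpha_j^\pm\ \text{ on }(h_j,\infty),\qquad \beta_j^\pm:=\alpha_j^\mp\ \text{ on }(-\infty,h_j],$$
and $C_0$ is a universal constant, fixed in Section 5.4.

(a) $\alpha_j^+=P_{s_j}\beta_{j-1}^+$ and $\alpha_{j-1}^-=P_{s_j}\beta_j^-$.

(b) Each $\alpha\in\{\alpha_j^+,\alpha_{j-1}^-\}$ tends to $z_j$ at $-\infty$, and $\int(\sqrt\alpha-\sqrt{z_j})^2d\nu\le C_0FL/s_j$.

(c) $\int_{h_j}^\infty(\alpha_j^+-\alpha_j^-)\,d\nu=1$.

(d) $z_{j+n}=e^{-FL}z_j$.

Thus $\alpha_j^\pm\nu$ and $\beta_j^\pm\nu$ are the fluxes arriving at and leaving barrier $j$ in the direction $\pm$. We call $z_j$ the *fugacity* of well $j$. The following is proved in Section 5.

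**Proposition 1.** *Assume $(\mathcal H)$ at the force $F>0$, and let $\gamma_k\to0$, $F_k\to F$. There is a steady flux at the force $F$ such that, along a subsequence,*
$$\frac{L}{v(F_k)}=\sqrt{2\pi}\,\sum_{j=1}^n\big(z_j+o(1)\big)\int_{q_{j-1}}^{q_j}e^{F_kq-V(q)}\,dq ,$$
*where $V$ and $v$ are taken at $\gamma=\gamma_k$.*

### 3.2 The chain of crossings

A *crossing* is a triple $\xi=(j,\pm,E)$ with $E>h_j$. Its reversal is $\bar\xi:=(j,\mp,E)$. We equip each half-line of crossings with the measure $\nu$.

A crossing $\xi$ enters a well, of action $s$ say. Starting from $E_0=E$, let $(E_k)$ be a random walk with steps $-s+\sqrt{2s}\,N$. Compare $E_k$ with the height of the opposite barrier for odd $k$, and of the entrance barrier for even $k\ge2$. The first time $E_k$ exceeds that height, it defines a crossing leaving the well. The earlier steps end in *reflections*. The passage is *direct* if it takes one step.

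Let $Q(\xi,\cdot)$ be the sub-probability law of the new crossing. Let $t(\xi)>0$ be the probability that there is none, in which case we speak of a *capture*. Set
$$\mu_j:=\int_{\xi\text{ enters well }j}t\,d\nu,\qquad e_j(d\xi):=\mu_j^{-1}\,t(\bar\xi)\,\nu(d\xi)\quad\text{for }\xi\text{ leaving well }j .$$
The *chain of crossings* has the kernel $\widehat Q(\xi,\cdot):=Q(\xi,\cdot)+t(\xi)\,e_j$, where $j$ is the well entered by $\xi$. In other words, a captured particle is re-emitted with law $e_j$. The symmetry of $P_s$ gives
$$\nu(d\xi)\,Q(\xi,d\xi')=\nu(d\xi')\,Q(\bar\xi',d\bar\xi),\tag{2}$$
and the same identity holds for $\widehat Q$.

**Lemma 1.** *Given a steady flux, set $u(j,\pm,E):=\alpha_j^\mp(E)$. Then $u=\widehat Qu$ and $z_j=\int u\,de_j$.*

*Proof.* Let $\xi$ enter well $j$, and iterate (a) along the walk $(E_k)$. This walk tends to $-\infty$. By (b) and dominated convergence, we get $u(\xi)=Qu(\xi)+t(\xi)z_j$.

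Integrate this identity over the crossings entering well $j$, using (2):
$$\int_{\rm entering}u\,d\nu=\int_{\rm leaving}u(\xi)\,\big(1-t(\bar\xi)\big)\,\nu(d\xi)+\mu_jz_j .$$
All the integrals are finite by (b). By (c) at the barriers $j-1$ and $j$, the entering and leaving integrals of $u$ are equal. Hence $z_j=\int u\,de_j$, and then $u=\widehat Qu$. $\diamond$

### 3.3 A cell with three wells

A *cell* consists of the barriers $0,1,2,3$ and the wells $1,2,3$, with
$$s_1=1,\qquad s_2=\sigma^4/2,\qquad s_3=\sigma^2/2,$$
$$h_0=h_*+\sigma x,\qquad h_1=0,\qquad h_2=-\sigma x,\qquad h_3=-2\sigma x .\tag{3}$$
The parameter $x$ will be the force, up to a shift. Well 2 will be the trap.

Let $\mathcal X$ be the set of crossings entering one of the three wells. Stop the chain $(\xi_k)$ at the first step $\zeta$ at which it makes a *left exit* $(0,-,\cdot)$ or a *right exit* $(3,+,\cdot)$. Set
$$\varpi(x):=\mathbb P_{e_2}(\text{left exit}),\qquad \chi(x):=\int_{h_0}^\infty\mathbb P_{(0,+,E)}(\text{right exit})\,\nu(dE),\qquad \kappa:=\varpi/\chi .$$
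The next statement, proved in Section 6, says that $\kappa$ is a multiple of an approximate identity.

**Proposition 2.** *Let $R\ge1$ and $0<\eta\le1$. For every sufficiently small $\sigma>0$, there is $h_*$ such that:*

*(i) $\mathbb E_\xi\,\zeta$ is bounded, and the $\mu_j$ are bounded below, uniformly in $\xi\in\mathcal X$ and $|x|\le R$;*

*(ii) $\varpi$ and $\chi$ are positive and continuous on $[-R,R]$;*

*(iii) $\displaystyle\int_{\eta\le|x|\le R}\kappa\ \le\ \eta\int_{-\eta}^{\eta}\kappa$.*

We now place such a cell between two wells of large action, which we call *reservoirs*.

**Lemma 2.** *Let $R,\sigma,h_*$ be as in Proposition 2. Consider a steady flux in which the barriers $0,\dots,3$ form a cell with $|x|\le R$, all four heights being shifted by some $b\in\mathbb R$. Suppose that $s_0=s_4=S\ge FL$, and set $y_j:=e^{-b}z_j$. Then*
$$\big|(y_0-y_4)\chi(x)-1\big|+\big|y_2-y_4-(y_0-y_4)\varpi(x)\big|\le C\sqrt{FL/S}\,\big(1+y_0+y_4\big),$$
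*where $C$ depends only on $R,\sigma,h_*$.*

*Proof.* Replacing each $\alpha(E)$ by $e^{-b}\alpha(E+b)$ reduces us to $b=0$. By Lemma 1,
$$u(\xi)=\mathbb E_\xi[u(\xi_\zeta);\,\zeta\le k]+\mathbb E_\xi[u(\xi_k);\,\zeta>k].$$
Reversing the path by (2), the integral over $\mathcal X$ of the last term is at most
$$\int_{\mathcal X}u(\xi)\,\mathbb P_{\bar\xi}(\zeta\ge k)\,\nu(d\xi),$$
the integral being restricted to crossings of the barriers 1 and 2. This tends to 0. Hence $u(\xi)=\mathbb E_\xi\,u(\xi_\zeta)$ for almost every $\xi\in\mathcal X$.

The same reversal shows that, for any $f\ge0$,
$$\int_{\mathcal X}\mathbb E_\xi f(\xi_\zeta)\,\nu(d\xi)\le\Big(\sup_{\mathcal X}\mathbb E_\xi\zeta\Big)\int_{\rm exits}f\,d\nu .$$
On the left exits $u=\alpha_0^+$, and on the right exits $u=\alpha_3^-$. By (b) and the Cauchy–Schwarz inequality, these functions are within $C\sqrt{FL/S}\,(1+y_0+y_4)$ of the constants $y_0$ and $y_4$, in $L^1(\nu)$ on the exits. Therefore
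$$u(\xi)=y_4+(y_0-y_4)\,\mathbb P_\xi(\text{left exit})$$
up to an error of the same order in $L^1(\mathcal X,\nu)$. Insert this into (c) at barrier 0, and into $y_2=\int u\,de_2$, where $e_2\le\nu/\mu_2$. $\diamond$

### 3.4 Cells in series

**Proposition 3.** *Let $I,g,\delta$ be as in Theorem 1. There exist $L,a,V_1$, satisfying $(\mathcal H)$ for all $F\in I$, and constants $c_\gamma>0$, such that for all sufficiently small $\gamma$,*
$$\sup_{F\in I}\Big|\frac{v(F)}{c_\gamma\,g(F)}-1\Big|\le\delta .$$

*Proof.* Let $I'$ be the closed 1-neighbourhood of $I$, and $R$ its length. Extend $f:=1/g$ to a positive continuous function on $I'$, and fix $\delta'>0$.

By Proposition 2 (iii), if $\eta$ is small then
$$\Big(\int_{-\eta}^\eta\kappa\Big)^{-1}\int_{I'}f(y)\,\kappa(F-y)\,dy$$
is uniformly close to $f(F)$ on $I$. Take $\sigma$ small, and approximate the integral by a Riemann sum. We obtain points $F_1,\dots,F_M\in I'$ and weights $w_1,\dots,w_M>0$ such that
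$$\sup_{F\in I}\Big|e^{F\sigma/2}\sum_{i=1}^Mw_i\,\kappa(F-F_i)-f(F)\Big|\le\delta' .\tag{4}$$

Let $L$ and $S$ be large numbers, to be chosen. Each period will contain $M$ cells, separated by reservoirs of action $S$. Barrier $j\in\{0,1,2,3\}$ of cell $i$ is placed at $iL/M+(j-1)\sigma$. At that point we prescribe
$$V_1=h_*1_{\{j=0\}}+(j-1)\sigma F_i .$$
At the midpoint of the trap of cell $i$, we prescribe $V_1=-\log w_i$. The heights in cell $i$ are then given by (3) with $x=F-F_i$, shifted by $b_i:=-FiL/M$.

Choose $a$ with the required zeros and actions. On the $M$ traps, let it consist of translates of a single function. We require this function to have a unique maximum, at the midpoint, larger than all the values of $a$ on the other wells. A sufficiently narrow peak achieves this with the prescribed action.

Consider any steady flux at a force $F\in I$. Let $Y_i$ be $e^{-b_i}$ times the fugacity of the reservoir to the left of cell $i$. By (d), $Y_{i+M}=Y_i$. Lemma 2 applies to cell $i$ with
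$$y_0=Y_i,\qquad y_4=e^{-FL/M}Y_{i+1}.$$
Apply it first at an index maximizing $Y_i$. As soon as $e^{-FL/M}\le1/2$ and $FL/S$ is small, this bounds all the $Y_i$ by a constant independent of $L$ and $S$. Apply it next to each cell. The fugacity $z^{(i)}$ of the $i$-th trap satisfies
$$e^{-b_i}z^{(i)}=\kappa(F-F_i)+O\big(e^{-FL/M}+\sqrt{FL/S}\,\big).$$
We fix $L$, and then $S$, so large that $(\mathcal H)$ holds and that
$$\Big|e^{F\sigma/2}\sum_iw_i\,e^{-b_i}z^{(i)}-f(F)\Big|\le2\delta'\tag{5}$$
for every $F\in I$ and every steady flux.

Let $Z_\gamma$ be the integral of $e^{a^2/(2\gamma^2)}$ over one trap. By Laplace's method, the integral of $e^{Fq-V}$ over the $i$-th trap is
$$Z_\gamma\big(w_i\,e^{F\sigma/2-b_i}+o(1)\big),$$
and its integral over any other well is $o(Z_\gamma)$, uniformly in $F\in I$. Set $c_\gamma:=L/(\sqrt{2\pi}\,Z_\gamma)$. Proposition 1 applies to arbitrary sequences $\gamma_k\to0$, $F_k\to F\in I$. Together with (5), it gives
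$$\limsup_{\gamma\to0}\ \sup_{F\in I}\,\big|c_\gamma/v(F)-f(F)\big|\le2\delta' .$$
It remains to take $\delta'$ small. $\diamond$

### 3.5 Main result

*Proof of Theorem 1.* Write $I=[\phi_1,\phi_2]$, and extend $g$ to a positive continuous function on $[\phi_1,2\phi_2]$. Apply Proposition 3 on this interval, with an accuracy much smaller than $\delta$. Denote by $L_*$ the period obtained, and set
$$k:=\Big\lfloor\frac{\lambda L}{TL_*}\Big\rfloor,\qquad \ell:=\frac{L}{kL_*},\qquad\theta:=\frac{\lambda\ell}{T}\in[1,1+1/k].$$
Measure lengths in units of $\ell$, energies in units of $T$, and times in units of $\ell\sqrt{m/T}$. Equation (1) with force $\lambda\phi$ becomes the equation of Section 2, with force $\theta\phi$ and friction
$$\tilde\gamma=\theta\,\gamma\sqrt{T/m}\,/\lambda\le2/\Lambda .$$

For large $\Lambda$, the friction $\tilde\gamma$ is small enough for Proposition 3. Also $k$ is large, so that $g(\theta\phi)/g(\phi)$ is uniformly close to 1. The potential of Proposition 3 has period $\ell L_*=L/k$ in the original units. This proves the theorem with a smooth $V$ and accuracy $\delta/2$.

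Finally, $v$ is jointly continuous in $(V,F)$, for the $C^1$ topology on $V$. Indeed, along a convergent sequence the invariant measures have bounded second moments. By Gronwall's lemma their limit points are invariant for the limiting equation, and uniqueness identifies them. Since $v>0$ on the compact set $\lambda I$, we can replace $V$ by a trigonometric polynomial. $\diamond$

## 4 Behaviours at low temperature and under large forces

*Proof of Corollary 1.* Take $I=[F_1,F_2]$, $\delta=1/2$, and $g$ with $g(F_1)=4A\,g(F_2)$. The condition of Theorem 1 holds with $\lambda=1$ when $T$ is small, which gives (i). For any $T$ it holds when $\lambda$ is large, which gives (ii). $\diamond$

The function $v$ is differentiable, by standard linear response theory ([HM]). Hence $v'$ takes negative values in these examples. Choosing an oscillating $g$, we can make it change sign any prescribed number of times.

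Let us locate the gap in [S]. There the differential mobility is written as $\lim_{z\searrow0}z\,\hat y(z)$, where $\hat y$ is the Laplace transform of a mean linear response. A projection argument gives $\hat y=1/\Delta$, where $\Delta$ involves the Laplace transform of a memory kernel. The function $\Delta$ has no zero on $(0,\infty)$ and is positive near infinity, and it is inferred that $\Delta>0$.

This last step requires $\Delta$ to be continuous on $(0,\infty)$. But the transform of the memory kernel is not shown to converge for all $z>0$, and $\Delta$ has a pole wherever $\hat y$ vanishes. The argument of [S] for $V''<\gamma^2/(4m)$ is not affected.

Our potentials have several wells per period, and the constant $c$ of Theorem 1 is extremely small. We do not decide whether $v$ is monotone for the cosine potential.

## 5 Proof of Proposition 1

We drop the index $k$, and let $q$ range over any fixed bounded interval. The constants $c,C$ do not depend on $\gamma\le1$, nor on $F$ along the sequence. Set
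$$U:=V-Fq,\qquad H:=p^2/2+U,\qquad \mathcal A:=p\,\partial_q-U'\partial_p .$$
The generator is $\mathcal L=\mathcal A+\gamma(\partial_p^2-p\,\partial_p)$.

### 5.1 The dissipation bound

Let $\varrho$ be the invariant probability density. Take $b\in C_c^\infty(0,\infty)$ with $0\le b\le1$, and define $\Phi$ by $\Phi''(y)=b(y)/y$ and $\Phi(0)=\Phi'(0)=0$. Then $0\le\Phi(y)\le C_b\,y$ and $0\le y\Phi'(y)-\Phi(y)\le y$. Moreover
$$\mathcal L^*\Phi(\varrho)=\gamma\,\Phi''(\varrho)(\partial_p\varrho)^2-\gamma\big(\varrho\,\Phi'(\varrho)-\Phi(\varrho)\big).$$
Integrate against a cut-off in $p$, remove the cut-off, and let $b\nearrow1$. We get $\iint(\partial_p\varrho)^2/\varrho\le1$.

Stationarity of $p^2/2+V$ gives $\gamma\iint p^2\varrho=\gamma+Fv$. Expanding the square, we deduce that
$$\gamma\iint(p\varrho+\partial_p\varrho)^2/\varrho\le Fv .$$
If $v\le0$, this forces $\varrho$ to be Maxwellian in $p$, hence proportional to $e^{-H}$. That function is not periodic, so $v>0$.

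Set $\tau:=L/v$, $\rho:=\tau\varrho$, $r:=p\rho+\partial_p\rho$, and $D(q):=\gamma\int r^2/\rho\;dp$. Then
$$\int_0^LD\le FL .\tag{6}$$
The Fokker–Planck equation reads $\mathcal A\rho=\gamma\,\partial_pr$. Hence
$$\frac d{dq}\int p\,\varphi\,\rho\,dp=\int\rho\,\mathcal A\varphi\,dp-\gamma\int r\,\partial_p\varphi\,dp\tag{7}$$
for smooth $\varphi$ compactly supported in $p$. By (6) and the moment bounds, (7) extends in the sense of distributions to $\varphi$ growing polynomially, with its first derivatives, in $p$. We then use absolutely continuous versions of the functions being differentiated. Taking $\varphi=1$ shows that $\int p\rho\,dp=1$.

### 5.2 The fugacity inside a well

Set
$$\psi:=\rho\,e^H,\qquad\Pi(q):=\int p^2\rho\,dp,\qquad z(q):=(2\pi)^{-1/2}e^{U(q)}\,\Pi(q).$$
Thus $z(q)=\mathbb E[N^2\psi(q,N)]$ and $z(q+L)=e^{-FL}z(q)$.

Let $f\ge0$, and set $\bar f:=\mathbb Ef(N)$. The Gaussian Poincaré inequality and the bound $\mathbb E[N^2f(N)^2]\le2\,\mathbb Ef(N)^2+4\,\mathbb Ef'(N)^2$, valid for $f$ of any sign, give
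$$\mathbb E\big[(1+N^2)(f(N)-\bar f)^2\big]\le7\,\mathbb Ef'(N)^2 .$$
By the triangle inequality, $\bar f$ may be replaced here by $\mathbb E[N^2f(N)^2]^{1/2}$, at the cost of a larger constant. Taking $f=\sqrt{\psi(q,\cdot)}$, we obtain for a universal constant $C_1$
$$\gamma\int(1+p^2)\big(\sqrt\psi-\sqrt z\big)^2e^{-H}dp\le C_1D(q).\tag{8}$$

Equation (7) with $\varphi=p$ gives
$$(e^U\Pi)'=e^U\Big(U'\int p\,r\,dp-\gamma\Big).$$
We have $|\int pr\,dp|\le\sqrt{\Pi D/\gamma}$. By (8), we also have $1=\int p(\psi-z)e^{-H}dp\le C\sqrt{\Pi D/\gamma}$. Since $|U'|\le C\gamma^{-2}$, it follows that
$$|(\sqrt z)'|\le C\gamma^{-5/2}\,e^{U/2}\sqrt D .$$

Let $z_j^\gamma$ be the value of $z$ at the midpoint of well $j$. Now $U\le C$ everywhere, and $U\le C-c\gamma^{-2}$ on compact subsets of a well. Hence
$$\sqrt z-\sqrt{z_j^\gamma}\quad\text{is }O(\gamma^{-5/2})\text{ on well }j,\text{ and }o(1)\text{ on its compact subsets.}\tag{9}$$
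Set $\Omega:=1+\max_{1\le j\le n}z_j^\gamma$.

### 5.3 Estimates near the barriers

Let $k_0(E):=1/\cosh(2E)$ and
$$Y(q):=\gamma\int p^2k_0(H)\,\rho\,dp .$$
By (8), $Y\le C(D+z)$. So the integral of $Y$ over a compact subset of a well is at most $C\Omega$. We claim that
$$Y\le C\Omega\ \text{ near each barrier, and consequently }\int Y\,dq\le C\Omega .\tag{10}$$

Note that $|k_0'|\le2k_0\le2$ and $p^2k_0(H)\le C\gamma^{-2}$. An integration by parts gives
$$\gamma\int k_0\rho\,dp=\gamma\int p^2(k_0-k_0')\rho\,dp-\gamma\int p\,k_0\,r\,dp\le C(Y+D).$$
Equation (7) with $\varphi=p\,k_0(H)$ reads
$$Y'+\gamma U'\int k_0\rho\,dp=-\gamma^2\int r\,(k_0+p^2k_0')\,dp .$$
By the Cauchy–Schwarz inequality and the preceding bounds, the right-hand side is at most $C(Y+D)$ in absolute value.

On a left neighbourhood of $q_j$, the function $-a^2$ increases, so that $U'\ge-C$. Thus $Y'\le C(Y+D)$ there. Start from a point of this neighbourhood, away from $q_j$, at which $Y\le C\Omega$. Gronwall's lemma and (6) bound $Y$ up to $q_j$. The right neighbourhood is treated symmetrically, and (10) follows.

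For $k\in C_c^\infty(\mathbb R)$, set $J_k(q):=\int p\,k(H)\rho\,dp$. By (7), $|J_k'|\le C_k\sqrt{DY}$. Hence, near a barrier,
$$|J_k(q)-J_k(q')|\le C_k\sqrt{\Omega\,|q-q'|}.\tag{11}$$
We record two special cases, valid for small $\gamma$.

- If $k$ is supported in $(h_j,\infty)$, then for $q$ near $q_j$ the function $k(H)$ vanishes near $p=0$. So (11) holds separately for the integrals over $p>0$ and $p<0$.
- If $k$ is supported in $(-\infty,h_j)$, then $J_k(q_j)=0$.

### 5.4 Passage to the limit

Set $\psi^\pm(q,E):=\psi\big(q,\pm\sqrt{2(E-U(q))}\big)$. In these variables the Fokker–Planck equation becomes
$$\pm\partial_q\psi^\pm=e^E\,\partial_E\big(a_\gamma e^{-E}\,\partial_E\psi^\pm\big),\qquad a_\gamma:=\gamma\sqrt{2(E-U)} .$$
The coefficient $a_\gamma$ converges to $a(q)$ in $C^\infty_{\rm loc}$ on each product (well)$\,\times\,\mathbb R$. By (10), the functions $\psi^\pm/\Omega$ are bounded in $L^1_{\rm loc}$.

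By interior parabolic regularity, along a subsequence, $\psi^\pm/\Omega$ converges in $C^\infty_{\rm loc}$ to some $\Psi^\pm\ge0$. We can also assume that $z_j^\gamma/\Omega\to z_j$ and $\Omega\to\Omega_\infty\in[1,\infty]$. On well $j$, use the variable $s:=\int_{q_{j-1}}^qa$. Then
$$\pm\partial_s\Psi^\pm=\partial_E^2\Psi^\pm-\partial_E\Psi^\pm .$$
Moreover (6), (8), (9) and Fatou's lemma give
$$\int_0^{s_j}\!\!\int\big(\sqrt{\Psi^\pm}-\sqrt{z_j}\big)^2d\nu\,ds\le C_1FL/\Omega_\infty .\tag{12}$$

Recall Widder's theorem [W]: a non-negative solution of the heat equation on $(0,s_j)\times\mathbb R$ is the Gauss transform of a Radon measure, which is its vague limit at time 0. After the change of variable $E\mapsto E-s$, it gives $\Psi^+(s,\cdot)=P_s\beta_{j-1}^+$ for some measure $\beta_{j-1}^+$. Likewise $\Psi^-(s,\cdot)=P_{s_j-s}\beta_j^-$.

By (12), there is $s<s_j/2$ at which
$$\int\big(\sqrt{\Psi^+}-\sqrt{z_j}\big)^2d\nu\le C_0FL/s_j,\qquad C_0:=2C_1 .$$
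For $s'\ge s_j/2$, the density of $P_{s'}(E,\cdot)$ with respect to $\nu$ is at most $Ce^E$. So $\Psi^+$ extends continuously to $s=s_j$. Call its trace $\alpha_j^+$.

Apply Jensen's inequality to the convex function $y\mapsto(\sqrt y-\sqrt{z_j})^2$. It gives both the integral bound in (b) and the estimate $(\sqrt{\alpha_j^+(E)}-\sqrt{z_j})^2\le Ce^E$. The trace $\alpha_{j-1}^-$ of $\Psi^-$ at $s=0$ is treated in the same way. This proves (b).

We have $J_k=\int k\,(\psi^+-\psi^-)\,d\nu$. Passing to the limit in (11) yields
$$\beta_j^++\beta_j^-=\alpha_j^++\alpha_j^-$$
as measures on $\mathbb R$. In particular $\beta_j^\pm$ has no atom at $h_j$. The two special cases yield $\beta_j^\pm=\alpha_j^\pm$ above $h_j$, and $\beta_j^\pm=\alpha_j^\mp$ below $h_j$. This proves (a), and (d) is clear.

Suppose that $\Omega_\infty=\infty$. Then $\Psi^\pm\equiv z_j$ on well $j$, by (12). The relation $\beta_j^+=\alpha_j^+$ above $h_j$ forces $z_{j+1}=z_j$ for all $j$. This contradicts (d), since $\max_{1\le j\le n}z_j=1$.

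Hence $\Omega$ is bounded. We may therefore repeat the above without dividing by $\Omega$, so that $z_j^\gamma\to z_j$.

### 5.5 The total flux and the mean velocity

To prove (c), we must exclude a flux escaping to infinite energies. Set
$$\theta:=\frac{FL}{\int_0^La},\qquad\widehat H:=H+\theta\int_0^qa .$$
By $(\mathcal H)$, $\theta$ stays below a constant smaller than 1. The function $\widehat H$ is periodic in $q$, and
$$\mathcal L\,\Phi(\widehat H)=\Phi'(\widehat H)\,\big(\theta ap+\gamma-\gamma p^2\big)+\gamma p^2\,\Phi''(\widehat H).$$
For a large constant $X_0$, the inequality $\widehat H\ge X_0$ implies $\gamma|p|\ge a$ and $p^2\ge2/(1-\theta)$.

Take $\Phi$ smooth and convex, vanishing on $(-\infty,X_0]$, with $\Phi''=1$ on $[X_0+1,\infty)$. On any fixed period,
$$\mathcal L\,\Phi(\widehat H)\le\gamma p^2\Big(\Phi''-\frac{1-\theta}2\,\Phi'\Big)(\widehat H)\le\gamma p^2\big(Ck_0(H)-c\max(H,0)\big).$$
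The left-hand side has integral zero against $\rho$. Using (10), we get for $X\ge1$
$$\gamma\iint_{H>X}p^2\rho\ \le\ C/X .\tag{13}$$

Let $k_X$ be a translate of a fixed smooth step, equal to 1 below $X$ and to 0 above $X+1$. On a compact subinterval of well $j$, we have $\gamma|p|\ge c$ when $H>X$ and $X$ is large. So (13) provides a point $q$ of that well at which $|1-J_{k_X}(q)|\le C/X$.

By (6), (7) and (13), $\int|J_{k_X}'|\,dq\le CX^{-1/2}$. Hence $|1-J_{k_X}(q_j)|\le CX^{-1/2}$.

The value $J_{k_X}(q_j)$ is unchanged if we cut off $k_X$ below $h_j-1$. By (11), it therefore converges to $\int_{h_j}^\infty k_X(\alpha_j^+-\alpha_j^-)\,d\nu$. Letting $X\to\infty$ gives (c).

Finally, since $\int\rho\,dp=\Pi-\int pr\,dp$,
$$\tau=\iint\rho=\int\Pi\,dq+O\Big(\big(\gamma^{-1}\textstyle\int\Pi\,dq\big)^{1/2}\Big),\qquad \Pi=\sqrt{2\pi}\,z\,e^{-U},$$
the integrals being taken over one period. On each well, $\int e^{-U}$ is exponentially large in $\gamma^{-2}$. The part of the well where $a$ is below half its maximum contributes an exponentially small fraction of it. So (9) yields the formula of Proposition 1. $\diamond$

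## 6 Proof of Proposition 2

Fix a large $K$, and let $\sigma$ be small, depending on $K$ and $R$. The constants $c,C$ now depend only on $R$. The notation $o(1)$ refers to $\sigma\to0$ with $K$ fixed, uniformly in $x$. The steps of the walks in the wells $1,2,3$ have standard deviations $\sqrt2$, $\sigma^2$ and $\sigma$.

### 6.1 Choice of the high barrier

Set $\Gamma(E):=\mathbb P(E-1+\sqrt2N>h_*)$, and choose $h_*$ so that
$$\Gamma'(0)/\Gamma(0)=K/\sigma .$$
Then $h_*\to\infty$ as $\sigma\to0$. Since $-1/2\le(\log\Gamma)''\le0$, we have for all real $y$
$$\Gamma(0)\,e^{Ky-\sigma^2y^2/4}\le\Gamma(\sigma y)\le\Gamma(0)\,e^{Ky}.\tag{14}$$

### 6.2 Proof of (i) and (ii)

Consider one of the three wells, with action $s\le1$ and lower barrier at height $h\in[-1,1]$. Enter it over that barrier with energy in $(h,h+\sqrt s)$. With probability at least $c$, the first step ends below $h-\sqrt s$. Since $e^{E_k}$ is a martingale, the walk then stays below $h$ forever with probability at least $1-e^{-\sqrt s}$. Hence $\mu_j\ge c\,s_j$. In particular,
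$$\mu_1\ge c,\qquad\mu_2\ge c\,\sigma^4 .\tag{15}$$

Until the exit, every second crossing is of the type $(2,+,\cdot)$ or $(1,-,\cdot)$.

- From $(2,+,\cdot)$, a step larger than $\sigma R$ produces a right exit.
- From $(1,-,\cdot)$, suppose that the next two steps in well 1 exceed 1, and that the following steps in the wells 2 and 3 are positive. Then an exit occurs within three crossings.

Both events have probability at least $c$. Consequently, for some $\vartheta<1$ depending only on $R$,
$$\mathbb P_\xi(\zeta>k)\le C\vartheta^k\qquad(\xi\in\mathcal X).\tag{16}$$
This proves (i).

Use the same Gaussian steps for all values of $x$. Almost surely, the walk in a well avoids the barrier heights and tends to $-\infty$. So the outcome of a visit is almost surely locally constant in $x$. It follows that $t$ is continuous in $x$, and that $Q(\xi,\cdot)$ and $e_j$ are continuous in total variation. With (16), this proves the continuity in (ii). Positivity is clear.

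Since $h_*\to\infty$, a crossing $(0,+,E)$ is followed by three direct passages with probability $1-o(1)$. Hence
$$c\,e^{-h_*}\le\chi(x)\le C\,e^{-h_*}.\tag{17}$$

### 6.3 Left exits from the first well

The probability of a direct left exit from $(1,-,E)$ is $G(E):=\Gamma(E-\sigma x)$. By (14),
$$G(E)\le\Gamma_x\,e^{KE/\sigma},\qquad\Gamma_x:=\Gamma(0)\,e^{-Kx}.$$
The next crossing can be a left exit in two other ways.

First, it may follow a reflection at barrier 1, at an energy $E_{2k}\le0$. Such an attempt succeeds with probability at most $\Gamma_xe^{E_{2k}/2}$. Each step multiplies the mean of $e^{E_k/2}$ by $e^{-1/4}$. So all these attempts together contribute at most $C\Gamma_x$.

Second, it may follow a capture. A crossing $(0,+,E)$ can be captured only if its first step ends below 0. By the symmetry of $P_1$, (15), and $K/\sigma\ge2$,
$$e_1(\text{left exits})\le\mu_1^{-1}\int_{-\infty}^0G\,d\nu\le C\Gamma_x .$$

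Start the chain with law $e_2$. Set $W_k:=e^{KE/\sigma}$ if $k<\zeta$ and $\xi_k=(1,-,E)$, and $W_k:=0$ otherwise. Let $W:=\sum_kW_k$. As $E>0$ at such crossings, we have proved that
$$\varpi(x)\le C\,\Gamma(0)\,e^{-Kx}\,\mathbb E\,W .\tag{18}$$

### 6.4 Overshoots

Consider a well whose higher barrier has height $h^*$, and whose steps have standard deviation $\varsigma$. Suppose that a visit does not end in a direct passage. We claim that the energy of the outgoing crossing, given the barrier crossed, is stochastically smaller than $h^*+\varsigma|N|$.

If there is no capture, the last step starts from a reflection. The outgoing energy is thus a mixture of Gaussian laws of mean at most $h^*$, conditioned to exceed a level at most $h^*$. The claim follows in this case.

In the case of a re-emission, note that $t(\bar\xi)$ is an integral over first steps ending in a reflection. By the symmetry of $P_s$, the measure $t(\bar\xi)\,\nu(d\xi)$ is again such a mixture.

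Set $x^-:=\max(-x,0)$. In the wells 2 and 3, we have $h^*\le2\sigma x^-$. A crossing $(1,-,\cdot)$ arises in one of two ways:

- it is a non-direct departure from well 2, which includes the initial crossing;
- it is a direct passage following a crossing $(2,-,\cdot)$.

In the second case, that earlier crossing is a non-direct departure from well 3, since the chain enters well 3 only from the left. Using the claim, (16), and $K\sigma\le1$, we obtain
$$\mathbb E\,W_k^{\,l}\le C\vartheta^k\exp\big(l^2K^2/2+2lKx^-\big),\qquad l=1,2 .\tag{19}$$
In particular, for fixed $K$, the variable $W$ is bounded in $L^2$ uniformly in $\sigma$ and $x$. Moreover (18) and (19) give
$$\varpi(x)\le C\,\Gamma(0)\,e^{K^2/2-Kx}\qquad(0\le x\le R).\tag{20}$$

### 6.5 The side on which the trap empties

Suppose that $|x|\ge1/K$, and let $h$ be the height of the lower barrier of well 2. The other barrier is higher by $\sigma|x|\ge\sigma^{3/2}$.

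A crossing entering well 2 can be captured only if $\min(E_1,E_2)\le h$. If its energy exceeds $h+\sigma^{3/2}$, this has probability at most $Ce^{-c/\sigma}$. In view of (15), with probability $1-o(1)$, a crossing of law $e_2$ passes over the lower barrier, with energy at most $h+\sigma^{3/2}$.

*The case $-R\le x\le-1/K$.* The lower barrier is barrier 1. So with probability $1-o(1)$, the chain starts from $(1,-,E)$ with $0<E\le\sigma^{3/2}$, and then $W_0\le2$.

The next crossing is a left exit or some $(1,+,E')$. The probability that it is $(1,+,E')$ with $E'\le\sqrt\sigma$ is at most $C\sqrt\sigma$. Indeed $e_1\le C\nu$, and the densities on $[0,1]$ of the successive positions of the walk in well 1 have a bounded sum.

If $E'>\sqrt\sigma$, the chain passes directly through the wells 2 and 3 and exits, with probability $1-o(1)$. Thus $W\le2$ with probability $1-o(1)$. The $L^2$ bound then gives $\mathbb EW\le3$, and (18) yields
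$$\varpi(x)\le C\,\Gamma(0)\,e^{KR}\qquad(-R\le x\le-1/K).\tag{21}$$

*The case $1/K\le x\le2/K$.* The lower barrier is now barrier 2. So with probability $1-o(1)$, the chain starts from $(2,+,E)$ with $E/\sigma=-x+o(1)$.

Let $N,N'$ drive the first two steps in well 3, and let $N''$ drive the next step in well 2. Consider the event
$$-4/K\le N\le-3/K,\qquad K\le N'\le K+1,\qquad|N''|\le1 .$$
On this event the particle is reflected at barrier 3, and then crosses the barriers 2 and 1. Its energy at barrier 1 is $\sigma y$, with $N'-7/K\le y\le K+1$.

By (14), it then makes a direct left exit with probability
$$\Gamma(\sigma(y-x))\ge c\,\Gamma(0)\,e^{KN'} .$$
The condition on $N$ has probability at least $c/K$, and $\mathbb E[e^{KN'};\,K\le N'\le K+1]\ge c\,e^{K^2/2}$. Hence
$$\varpi(x)\ge c\,\Gamma(0)\,e^{K^2/2}/K\qquad(1/K\le x\le2/K).\tag{22}$$

### 6.6 Proof of (iii)

Take $K\ge2/\eta$. Combining (17), (20), (21) and (22), we get for all sufficiently small $\sigma$
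$$\int_{\eta\le|x|\le R}\kappa\ \le\ CK^2\big(e^{-K\eta}+e^{KR-K^2/2}\big)\int_{-\eta}^\eta\kappa .$$
The constant $C$ does not depend on $K$, so the prefactor is less than $\eta$ once $K$ is large. $\diamond$
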